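\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tree}{\mathcal{T}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\inte}{Int}
\DeclareMathOperator{\diam}{diam}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor0}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Minimal continua of surface homeomorphisms\\ and geodesic laminations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a minimal continuum of a homeomorphism of a closed oriented hyperbolic surface either lies in an annulus, or is an indecomposable continuum whose orbits under some iterate follow the leaves of an oriented minimal geodesic lamination. This describes the two cases that the classification of A. Passeggi and J. Xavier leaves without a model.

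We also determine exactly which mapping classes admit a minimal set whose complement is a union of disks. All of them have finite order, which answers a question of the same authors.
\end{abstract}

\section{Introduction.}

In \cite{JKP} T. J\"ager, F. Kwakkel and A. Passeggi sorted the minimal sets of torus homeomorphisms by the topology of their complementary domains. In \cite{PX} A. Passeggi and J. Xavier did the same on a closed oriented hyperbolic surface $S$. They found three types:
\begin{itemize}
\item Type 1: every complementary domain is a disk.
\item Type 2: there are finitely many components, and these are either boundaries of essential circloids (case 2i), or copies of a type 1 set of a surface of smaller positive genus (case 2ii).
\item Type 3: the set is an extension of a periodic orbit or of a minimal Cantor set.
\end{itemize}
About type 1 sets, they proved that bounded complementary disks wander, that some disk is unbounded, and that the isotopy class has no pseudo-Anosov piece. Their examples come from flows. They asked whether type 1 sets exist in the reducible classes without pseudo-Anosov pieces, and expected that only periodic classes occur.

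Here we give a model for all minimal sets of types 1 and 2ii, with no assumption on the homeomorphism, and we find the isotopy classes in which type 1 occurs.

We first fix the terminology. Throughout, $S=\D/G$ is a closed connected oriented hyperbolic surface, and its homeomorphisms may reverse orientation. A \emph{minimal continuum} is a connected minimal set. A continuum is \emph{indecomposable} if it is not the union of two proper subcontinua. A geodesic lamination is \emph{irrational} if it is minimal and is not a closed geodesic, and it \emph{fills} $S$ if its complementary regions are disks. If its leaves are continuously oriented, $\varphi_t$ denotes the unit speed flow along them.

We call a minimal continuum $\M$ of $f\in\Homeo(S)$ \emph{laminar} if there are an integer $k\geq1$, an oriented irrational lamination $\Lambda\subset S$, and continuous maps $h:\M\to\Lambda$ and $\tau:\M\to(0,\infty)$ such that:
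\begin{itemize}
\item[(i)] $h$ is onto, and is homotopic in $S$ to the inclusion of $\M$;
\item[(ii)] $h(f^k(x))=\varphi_{\tau(x)}(h(x))$ for every $x\in\M$.
\end{itemize}
Thus, in the universal cover, every $f^k$-orbit in $\M$ runs along a leaf, at uniformly bounded distance and with uniformly positive speed.

\begin{thmA}
Let $\M$ be a minimal continuum of $f\in\Homeo(S)$ which is not contained in an open annulus. Then:
\begin{itemize}
\item[(1)] $\M$ is laminar, and if $\M$ is of type 1 then $\Lambda$ fills $S$;
\item[(2)] $\M$ is indecomposable, and each of its proper subcontinua lies in a disk.
\end{itemize}
Every oriented irrational lamination arises in this way.
\end{thmA}

The classification therefore takes the following form.

\begin{cor0}
A minimal set of $f\in\Homeo(S)$ is one of the following:
\begin{itemize}
\item[(1)] a union of $n$ disjoint, cyclically permuted continua, each laminar for $f^n$;
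\item[(2)] a finite union of disjoint boundaries of essential circloids;
\item[(3)] an extension of a periodic orbit or of a minimal Cantor set.
\end{itemize}
\end{cor0}

Our second result answers the question of \cite{PX} in the negative, and shows that not all periodic classes occur. The genus of a non-orientable surface is its number of cross-caps.

\begin{thmB}
An isotopy class of $S$ contains a homeomorphism with a type 1 minimal set if and only if it contains a homeomorphism $\sigma$ of finite order such that $S/\langle\sigma\rangle$ is a surface without boundary which is either orientable of genus at least $1$, or non-orientable of genus at least $4$.
\end{thmB}

For an orientation-preserving class, this says that the class has finite order and fixes a non-zero element of $H_1(S;\R)$.

One might hope to make $h$ a true semiconjugacy. This is impossible in general, much as for Handel's minimal pseudo-circle \cite{H82}.

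\begin{thmC}
Every closed oriented hyperbolic surface has a homeomorphism $f$ with a type 1 minimal set $\M$ such that, for no choice of $k,\Lambda,h,\tau$ as above, does $h$ semiconjugate $f^k|_\M$ to a homeomorphism of $\Lambda$.
\end{thmC}

For flows, the representation of exceptional minimal sets by geodesic laminations is due to Aranson and Grines \cite{AG}. For homeomorphisms, the closest results are those of Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}, who attach tracking geodesics and laminations to ergodic measures, and of Guih\'eneuf and Tal \cite{GT}, who prove orientability and bounded deviation theorems for these laminations. Both works start from a map isotopic to the identity and a measure of positive speed. We assume neither, and most of our work goes into obtaining these two properties. Minimal continua of the sphere were studied by Matsumoto and Nakayama \cite{MN}. Part (2) of Theorem A strengthens, for the continua considered here, the failure of local connectedness proved by Bi\'s, Nakayama and Walczak \cite{BNW}.

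Section \ref{s:fill} reduces the problem to sets which fill a punctured surface. In Section \ref{s:nt} we show that an iterate is then isotopic to the identity, and in Section \ref{s:drift} that its orbits have positive speed. The lamination is built in Section \ref{s:lam}. Theorems A and B are proved in Section \ref{s:proof}, and Theorem C in Section \ref{s:ex}.

\section{A preliminary reduction.}\label{s:fill}

A \emph{marked surface} is a pair $(S',P)$, where $S'$ is a closed connected oriented surface and $P$ is a finite set, possibly empty, with $\chi(S'\setminus P)<0$. A compact set $\M\subset S'\setminus P$ \emph{fills} $(S',P)$ if each component of $S'\setminus\M$ is an open disk containing at most one point of $P$. The aim of this section is the following version of the surgery in \cite{PX}.

\begin{prop}\label{reduction}
Let $\M$ be a minimal continuum of $f\in\Homeo(S)$ not contained in an open annulus. There are a $\pi_1$-injective connected open neighborhood $\Sigma$ of $\M$, a marked surface $(S',P)$ with $S'\setminus P=\Sigma$ which is filled by $\M$, and a homeomorphism $g$ of $(S',P)$ equal to $f$ on $\M$.

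Moreover, the inclusion $\M\to S$ is not homotopic to a map which factors through a circle. In particular it is not null-homotopic.
\end{prop}

Two elementary facts will be used often. A minimal continuum is minimal for every non-zero power of the map. Also, a semicontinuous invariant function on a minimal set is constant, a device we borrow from \cite{JKP,PX}. A tilde over a set denotes its full preimage in the universal cover.

\begin{lemma}\label{full}
If $\M$ fills $(S',P)$, then $\M$ is connected, and no non-trivial connected covering of $S'\setminus P$ has a continuous section over $\M$. If $P=\emptyset$, then any two points of $\tM$ are joined by an $\varepsilon$-chain in $\tM$, for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
The complement in $S'$ of an open neighborhood of $\M$ in $S'\setminus P$ is compact. So it lies in finitely many disjoint closed disks which miss $\M$, each containing at most one point of $P$. The complement $V$ of these disks is connected, and $\pi_1(V)\to\pi_1(S'\setminus P)$ is onto. Hence $\M$ has arbitrarily small neighborhoods whose preimage in any connected covering is connected. This gives all three claims, because a section over $\M$ extends to a neighborhood.
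\end{proof}

\begin{lemma}\label{unbounded}
Let $K$ be a continuum in a compact hyperbolic surface $N$, possibly with geodesic boundary. If $\widetilde K$ has a compact component, then this component projects homeomorphically onto $K$, and so $K\to N$ is null-homotopic.
\end{lemma}

\begin{proof}
A compact component $K_0$ is a decreasing intersection of compact, relatively open subsets of $\widetilde K$. Each of these projects to an open and closed subset of $K$, hence onto $K$. So $K_0$ projects onto $K$. A deck transformation $T$ with $TK_0\cap K_0\neq\emptyset$ preserves $K_0$, so it has finite order and is trivial.
\end{proof}

\begin{lemma}\label{cover}
Let $\M$ fill $(S',P)$ and be minimal for a homeomorphism $g$ of $(S',P)$. Let $q:S''\to S'$ be a finite covering by a closed connected hyperbolic surface, branched only over $P$, and let $g''$ be a lift of $g$. Then $q^{-1}(\M)$ is a type 1 minimal set of $g''$.
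\end{lemma}

\begin{proof}
The preimage of a disk with at most one branch value is a union of disks. So $q^{-1}(\M)$ fills $S''$ and is connected. Let $\M_0$ be a minimal subset of it. The function $x\mapsto\#(\M_0\cap q^{-1}(x))$ is upper semicontinuous and invariant on $\M$, hence constant. Therefore $\M_0$ is open in $q^{-1}(\M)$, and equals it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Call a compact connected subsurface $N\subset S$ \emph{admissible} if $\M\subset\inte N$ and no component of $S\setminus N$ is a disk. As $\M$ lies in no disk and no annulus, such an $N$ has essential boundary curves, is $\pi_1$-injective, and has $\chi(N)<0$. Choose $N$ with maximal Euler characteristic and, subject to this, with the largest number of boundary curves.

Let $V\subset\inte N$ be a compact connected subsurface with $\M\subset\inte V$, and let $V^*$ be the union of $V$ with the disk components of $S\setminus V$. Then $V^*$ is admissible and lies in $\inte N$. No component of $N\setminus\inte V^*$ is a disk, so all of them are annuli by the maximality of $\chi(N)$. By the second maximality condition, they are collars of $\partial N$.

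Put $\Sigma=\inte N$, and obtain $(S',P)$ by collapsing each boundary curve of $N$ to a marked point. Each component of $S'\setminus V$ is then a disk with at most one marked point. Letting $V$ decrease to $\M$, we see that $\M$ fills $(S',P)$.

For small $V$ we also have $f(V)\subset\inte N$. Then $f:V^*\to f(V)^*$ extends over the collars to a homeomorphism of $N$, which induces $g$.

Finally, if the inclusion were homotopic to a map factoring through a circle, some covering of $S$ with cyclic fundamental group would have a section over $\M$. By $\pi_1$-injectivity the same would hold for $\Sigma$, contrary to Lemma \ref{full}.
\end{proof}

\section{Filling minimal sets and Nielsen-Thurston theory.}\label{s:nt}

This section is devoted to the following.

\begin{prop}\label{finite}
If a homeomorphism $g$ of a marked surface $(S',P)$ has a minimal set which fills $(S',P)$, then some power of $g$ is isotopic to the identity on $S'\setminus P$.
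\end{prop}

Marked points will be removed at the end by a branched covering. Until then, $\M$ is a type 1 minimal set of an orientation-preserving $f\in\Homeo(S)$. The guiding remark is that a compact invariant set which misses $\M$ lies in finitely many periodic disks, and so is homotopically very simple.

\subsection{Pseudo-Anosov pieces}

The next lemma is a theorem of \cite{PX}. We include a short proof based on the same shadowing theorem.

\begin{lemma}\label{nopA}
The isotopy class of $f$ has no pseudo-Anosov piece.
\end{lemma}

\begin{proof}
Otherwise, let $\phi$ be the map obtained from the pseudo-Anosov pieces by collapsing their boundary. By \cite[Theorem 3.2]{Bo}, in the form recalled in \cite{PX}, there are a compact invariant set $Y$ and a semiconjugacy $\alpha$ from $f|_Y$ onto $\phi$ with the following property: two points have the same image if they have lifts whose full orbits, under a lift of $f$, stay a bounded distance apart.

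Let $K\subset Y$ be a minimal set other than $\M$. It meets finitely many components $U$ of $S\setminus\M$, each in a compact set. The lifts of the sets $K\cap U$ to the lifts of $U$ have uniformly bounded diameter, and any lift of $f$ permutes them. So $\alpha(K)$ is finite. Every minimal set of $\phi$ is the image of a minimal subset of $Y$, so $\phi$ has at most one infinite minimal set. But a Markov partition provides infinitely many.
\end{proof}

\subsection{Dehn twists}

Suppose in this subsection that $f$ is isotopic to a product of non-zero powers of Dehn twists along a non-empty family of disjoint simple closed geodesics. We will reach a contradiction.

Call the lifts of these geodesics \emph{walls}, and the components of their complement in $\D$ \emph{regions}. For a wall $w$, let $T_w$ generate its stabilizer in $G$. Every lift of $f$ extends to $\overline\D$. For each region, one lift fixes all the ideal points of that region. The lifts attached to the two regions adjacent to $w$ commute with $T_w$, and differ by $T_w^{k_w}$ for some $k_w\ne0$.

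Let $\tree$ be the dual tree, with a vertex for each region and an edge of length one for each wall $w$. Denote the midpoint of this edge by $m_w$. Fix a $G$-equivariant Lipschitz map $\kappa:\D\to\tree$ which sends each wall $w$ to $m_w$, a thin collar of $w$ onto its edge, and everything else to the vertices.

A lift $F$ of $f$ induces an automorphism $F_*$ of $\tree$. For $x\in\D$ and $n\in\Z$ set
$$\xi_x(n)=F_*^{-n}\kappa(F^n(x)).$$
This does not depend on the choice of $F$, and
\begin{equation}\label{equiv}
\xi_{Tx}(n)=T\xi_x(n)\quad(T\in G),\qquad \xi_{F(x)}(n)=F_*\xi_x(n+1).
\end{equation}
By compactness of $S$, the steps $d(\xi_x(n),\xi_x(n+1))$ are uniformly bounded.

\begin{lemma}\label{spread}
The diameter of $\{\xi_x(i),\dots,\xi_x(i+n)\}$ tends to infinity with $n$, uniformly in $x\in\tM$ and $i\in\Z$.
\end{lemma}

\begin{proof}
The function $\diam\xi_x(\Z)$ descends to a lower semicontinuous invariant function on $\M$. So it is a constant $\delta\in[0,\infty]$. If $\delta=\infty$, the lemma follows from compactness and (\ref{equiv}).

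Suppose that $\delta<\infty$. Since $\tree$ is a tree, $\xi_x(\Z)$ lies in a unique closed ball of radius $\delta/2$; let $z(x)$ be its center. Whenever $d(\xi_x(i),\xi_x(j))>\delta-\varepsilon$, the midpoint of these two points is within $\varepsilon$ of $z(x)$. Hence $z$ is continuous on $\tM$, and uniformly so by equivariance.

By (\ref{equiv}) and minimality, the distance from $z(x)$ to the vertex set is constant. So $z$ takes values in a uniformly discrete set, and it is constant by the chain property of Lemma \ref{full}. Then $G$ fixes a point of $\tree$, which is false.
\end{proof}

We now use two theorems about a homeomorphism of the compact annulus isotopic to the identity, with a chosen lift.
\begin{itemize}
\item (Handel \cite{H90}) The set of rotation numbers of points is closed. Every $r$ in this set, with at most a discrete set of exceptions, is the rotation number of all the points of some non-empty compact invariant set.
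\item (Topological Poincar\'e--Birkhoff theorem, see \cite{Gui}) If the map has no fixed point and the lift moves the two boundary lines in opposite directions, then some essential simple closed curve in the interior is disjoint from its image.
\end{itemize}

\begin{lemma}\label{oneway}
There is $R>0$ with the following property. For each wall $w$, the two components of $\tree\setminus\{m_w\}$ can be named $\tree^+$ and $\tree^-$ so that there are no $x\in\D$ and $i<j$ with $\xi_x(i)\in\tree^+$ and $\xi_x(j)\in\tree^-$, both at distance more than $R$ from $m_w$.
\end{lemma}

\begin{proof}
There are finitely many walls modulo $G$, so we fix one, and write $T=T_w$. Let $F$ be the lift attached to a region adjacent to $w$. Removing the endpoints of $w$ from $\overline\D$ gives a strip $\widetilde A$, and $F$ induces a homeomorphism of the compact annulus $A=\widetilde A/\langle T\rangle$. Its two boundary rotation numbers are distinct integers. Let $J$ be the open interval between them.

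We claim that $T^{-a}F^b$ has no fixed point for some $a/b\in J$ with $b>0$. If not, Handel's theorem gives a compact invariant set $K$ all of whose points have the same irrational rotation number. It lies in the interior $\D/\langle T\rangle$ of $A$. There are two possibilities.
\begin{itemize}
\item Some $x\in\tM$ projects into $K$. Then its $F$-orbit stays at bounded distance from $w$. As $F_*$ fixes $m_w$, the sequence $\xi_x$ is bounded, contrary to Lemma \ref{spread}.
\item The set $K$ misses the preimage of $\M$. Then it lies in finitely many components of the preimage of $S\setminus\M$, which are disks permuted by the map. Its intersection with one of these disks lifts to a compact set invariant under some $T^{-a}F^b$. So its rotation number is rational.
\end{itemize}
Both are absurd, and the claim follows.

The map $H=T^{-a}F^b$ moves the two boundary lines in opposite directions. Its displacement along the strip is bounded, so for large $m$ it induces a fixed point free map of $\widetilde A/\langle T^m\rangle$. The Poincar\'e--Birkhoff theorem gives a $T^m$-invariant line $\beta\subset\D$ disjoint from $H(\beta)$. This line is at bounded distance from $w$, and $H$ sends one of its sides into itself. Let $\tree^+$ correspond to that side.

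We have $\xi_x(bn)=H_*^{-n}\kappa(H^n(x))$, and both $H_*$ and $F_*$ preserve $m_w$ and $\tree^\pm$. Since $\kappa$ is Lipschitz, this proves the statement for $i=0$ and $j$ a multiple of $b$. The general case follows, with a larger $R$, from (\ref{equiv}) and the bound on the steps.
\end{proof}

\begin{lemma}\label{lines}
For $x\in\tM$, the sequence $\xi_x(n)$ converges to two distinct ends of $\tree$ as $n\to\pm\infty$. The line $L_x$ joining them is constant on each component of $\tM$. Moreover, there are constants $R_0$ and $R_1$ such that:
\begin{itemize}
\item[(a)] each $\xi_x(n)$ is within $R_0$ of the midpoint of an edge of $L_x$, and each such midpoint is within $R_0$ of some $\xi_x(n)$;
\item[(b)] if $w^-,w,w^+$ are consecutive edges of $L_x$ and $d(\xi_x(n),m_w)\le R_0$, then $F^n(x)$ is within hyperbolic distance $R_1$ of both walls $F_*^nw^-$ and $F_*^nw^+$.
\end{itemize}
\end{lemma}

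\begin{proof}
If $i<j<l$, then $\xi_x(j)$ is within $R'=2R+2$ of the segment $[\xi_x(i),\xi_x(l)]$. Otherwise some $m_w$ would separate $\xi_x(j)$ from the other two points, at distance more than $R$ from all three, contrary to Lemma \ref{oneway}.

With Lemma \ref{spread}, this shows that $d(\xi_x(0),\xi_x(n))\to\infty$ uniformly as $|n|\to\infty$. For $0<j<l$, the segments from $\xi_x(0)$ to $\xi_x(j)$ and to $\xi_x(l)$ share a length at least $d(\xi_x(0),\xi_x(j))-R'$. The same holds for negative times. So $\xi_x(\pm n)$ converge uniformly to two ends, which therefore depend continuously on $x$. These ends are distinct, because $[\xi_x(-n),\xi_x(n)]$ passes within $R'$ of $\xi_x(0)$. They are constant on components of $\tM$, because the space of ends is totally disconnected.

Every $\xi_x(n)$ is within $R'$ of $L_x$ and the steps are bounded, which gives (a).

For (b), by (\ref{equiv}) we may assume that $n=0$ and that $x$ lies in a fixed compact set. By uniform convergence there is $n_1$, independent of $x$, such that $[\xi_x(-n_1),\xi_x(n_1)]$ contains the three edges. As $x$ ranges over the compact set, these segments stay in a finite subtree. So only finitely many walls are involved, and (b) follows.
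\end{proof}

\begin{lemma}\label{notwist}
The assumption of this subsection is impossible.
\end{lemma}

\begin{proof}
Let $K$ be a component of $\tM$ with line $L$, and fix $x_0\in K$. Given $x\in K$, choose an edge $w$ of $L$ with $d(\xi_x(0),m_w)\le R_0$, and then $n$ with $d(\xi_{x_0}(n),m_w)\le R_0$. Let $w^\pm$ be the neighbors of $w$ in $L$, and let $F$ be the lift attached to the region between $w^-$ and $w$. Then $F_*^nw^-=w^-$ and $F_*^nw^+=T_w^{\pm k_wn}w^+$. Lemma \ref{lines}(b), applied to $x$ and to $x_0$, gives
$$d(w^-,w^+)\le 2R_1,\qquad d(w^-,T_w^{\pm k_wn}w^+)\le 2R_1 .$$

Orthogonal projection onto $w$ does not increase distances. It sends the other walls to segments of uniformly bounded length, since distinct walls are uniformly separated. Also, $T_w$ translates $w$ by at least the systole of $S$. Hence $|n|$ is bounded independently of $x$.

It follows that $w$ belongs to a finite set of edges of $L$. For each of them, the points within $R_1$ of both $w^-$ and $w^+$ form a bounded set. So $K$ is bounded, which contradicts Lemmas \ref{full} and \ref{unbounded}.
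\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
We may pass to powers, and so assume that $g$ preserves orientation. If $P=\emptyset$, Lemma \ref{nopA} and the Nielsen-Thurston classification show that a power of $g$ is isotopic to a product of twists along disjoint curves. By Lemma \ref{notwist} this product is trivial.

If $P\ne\emptyset$, regard $S'$ as a hyperbolic orbifold with a cone point of order $7$ at each point of $P$. A torsion-free characteristic subgroup of finite index in its fundamental group gives a regular covering $S''\to S'$, branched exactly over $P$, to which $g$ lifts. Here $S''$ is closed and hyperbolic. By Lemma \ref{cover} and the first case, a power of the lift is isotopic to the identity. For such a covering, a fiber-preserving homeomorphism which is isotopic to the identity is so through fiber-preserving homeomorphisms \cite{BH,MH}. This isotopy descends to $S'\setminus P$.
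\end{proof}

\section{Positive speed.}\label{s:drift}

Let $\M$ be a compact $g$-invariant subset of a surface $W$. Let $I(x)$, $x\in\M$, be a continuous family of paths in $W$ from $x$ to $g(x)$, and write $I^n(x)$ for the concatenation of $I(x),\dots,I(g^{n-1}(x))$. We say that $I$ has \emph{drift} in $W$ if there are a closed $1$-form $\omega$ on $W$ and constants $c,C>0$ such that
$$\int_{I^n(x)}\omega\ \geq\ cn-C\qquad\text{for all }x\in\M,\ n\ge1 .$$

\begin{prop}\label{drift}
Let $\M$ fill $(S',P)$ and be minimal for a homeomorphism $g$ of $\Sigma=S'\setminus P$ isotopic to the identity. Then there are a connected, non-compact open set $W$ with $\M\subset W\subset\Sigma$, and a family $I$ with drift in $W$.
\end{prop}

We use the theorem of Le Calvez \cite{LC} and Jaulent \cite{Ja}. It provides a closed set $X$ of fixed points of $g$, an isotopy $I$ from the identity to $g$ on $\Sigma\setminus X$, and an oriented topological foliation of $\Sigma\setminus X$ without singularities, such that each trajectory $I(x)$ is homotopic in $\Sigma\setminus X$, with fixed endpoints, to a positively transverse path.

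Let $W$ be the component of $\Sigma\setminus X$ which contains $\M$. It is not compact, since a closed hyperbolic surface has no foliation.

\begin{lemma}\label{closedleaf}
If $W$ contains a closed leaf $\lambda$ which does not separate $W$, then $I$ has drift in $W$.
\end{lemma}

\begin{proof}
The curve $\lambda$ does not separate $S'$, so it contains a point $x_0\in\M$. For $x$ in a neighborhood of $x_0$, the transverse trajectory from $g^{-1}(x)$ to $g(x)$ crosses $\lambda$. Every orbit in $\M$ visits this neighborhood with uniformly bounded gaps, and all crossings of $\lambda$ have the same sign. So a form Poincar\'e dual to $\lambda$, with the appropriate sign, gives drift.
\end{proof}

The dual function in the next proof is an idea from \cite{LC}.

\begin{proof}[Proof of Proposition \ref{drift}]
Partition $\M$ into finitely many small sets $B_i$, each with non-empty interior in $\M$, and choose $b_i\in B_i$. For $x\in B_i\cap g^{-1}(B_j)$, add two short segments to $I(x)$ to get a path from $b_i$ to $b_j$. These paths fall into finitely many homotopy classes in $W$. We take these classes as the edges of a directed graph, which is strongly connected by minimality.

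In the universal cover of $W$, being joined by a positively transverse path is an open condition on pairs of points. So, if the partition is fine enough, each edge can be represented by a positively transverse path. Let $W_0$ be the union of the leaves met by these paths. It is open and connected, and each of its leaves meets a positively transverse loop.

Suppose first that $0$ is not in the convex hull of the classes in $H_1(W;\R)$ of the simple cycles of the graph. Then some closed form has integral at least $1$ on each of these cycles. A walk in the graph decomposes into simple cycles and a remainder of bounded length, so $I$ has drift.

Otherwise, a non-trivial combination of the cycles with non-negative integer coefficients vanishes in the torsion-free group $H_1(W;\Z)$. Put the corresponding loops in general position inside $W_0$, and resolve their crossings respecting orientation. We obtain a non-empty, null-homologous family of disjoint, positively transverse, simple closed curves in $W_0$. On their complement there is a locally constant integer function $u$, with compact support in $W$, which increases by one when a curve is crossed from right to left.

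Let $Z$ be the closure of a component on which $u$ takes a non-zero extreme value. It is a compact surface, and the foliation points inward along all of $\partial Z$, or outward along all of $\partial Z$. By the Poincar\'e--Hopf formula, $Z$ is an annulus. By the Poincar\'e--Bendixson theorem, it contains a closed leaf $\lambda$, which is essential in $Z$ because there are no singularities.

If $\lambda$ separated $W$, it would meet no positively transverse loop, and $W_0$ would lie on one side of it. But both components of $\partial Z$ lie in $W_0$. So $\lambda$ does not separate, and Lemma \ref{closedleaf} applies.
\end{proof}

\section{Laminar minimal sets.}\label{s:lam}

Throughout this section $\M$ is a minimal continuum of $f\in\Homeo(S)$ not contained in an open annulus. We prove two propositions.

\begin{prop}\label{laminar}
$\M$ is laminar.
\end{prop}

\begin{prop}\label{irreducible}
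The map $h$ sends no proper subcontinuum of $\M$ onto $\Lambda$.
\end{prop}

By Propositions \ref{reduction}, \ref{finite} and \ref{drift}, there is $k\ge1$ such that $g=f^k|_\M$ has a family of paths $I$ with drift in a connected, non-compact open set $W\subset S$. The plan is to straighten the orbits twice. We do it first in a subsurface of $W$, whose boundary at infinity is a Cantor set; this forces the resulting geodesics not to cross. Then we do it in $S$.

We recall some standard properties of an irrational lamination. It has uncountably many leaves, and its proper subcontinua are points or segments of leaves. The components of its lift are the lifted leaves, and only countably many of these share an endpoint with another.

\subsection{Straightening orbits}

Let $N$ be either $S$, or a compact connected subsurface carrying its own hyperbolic metric with geodesic boundary. Its universal cover is a convex subset $\widetilde N$ of $\D$. In this subsection tildes refer to this cover.

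\begin{lemma}\label{straight}
Suppose that the paths $I(x)$ lie in $N$ and have drift in $N$. Then there are a compact minimal set $\Omega$ of the geodesic flow $\varphi_t$ of $N$, with $\Omega\cap(-\Omega)=\emptyset$, and continuous maps $v:\M\to\Omega$ and $\tau:\M\to(0,\infty)$ such that
$$v(g(x))=\varphi_{\tau(x)}(v(x)).$$
The base point map $h:\M\to N$ of $v$ is homotopic to the inclusion.
\end{lemma}

\begin{proof}
Lifting the paths defines a homeomorphism $\tilde g$ of $\tM$ which commutes with deck transformations. A primitive of $\omega$ on $\widetilde N$ is Lipschitz, so the orbits of $\tilde g$ are quasi-geodesics with uniform constants. By the Morse lemma, the orbit of $x$ lies within a uniform Hausdorff distance of an oriented geodesic $\ell(x)$, which depends continuously on $x$.

Let $v_0(x)$ be the unit vector tangent to $\ell(x)$ at the orthogonal projection of $x$. This map descends to $\M$, where $v_0(g(x))=\varphi_{\tau_0(x)}(v_0(x))$ for a continuous function $\tau_0$. The Birkhoff sums of $\tau_0$ tend uniformly to $+\infty$.

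We apply Fuller's averaging trick. For large $n$ the function $\tau=\frac1n\sum_{j<n}\tau_0\circ g^j$ is positive, and it equals $\tau_0+u\circ g-u$ for a continuous $u$. Put $v(x)=\varphi_{u(x)}(v_0(x))$. The required equation holds, and geodesic segments in $\widetilde N$ give the homotopy.

The set $\Omega=\{\varphi_t(v(x)):x\in\M,\ 0\le t\le\tau(x)\}$ is compact and invariant, and it is minimal because $g$ is. The integral of $\omega$ is positive along all sufficiently long orbit segments of $\Omega$, so $\Omega\cap(-\Omega)=\emptyset$.
\end{proof}

We call the geodesics $\ell(x)$, $x\in\tM$, the \emph{geodesics of $\Omega$}.

\begin{lemma}\label{cross}
Let $K\subset\widetilde N$ be closed, connected, unbounded, and within distance $R$ of a geodesic $\ell_K$ of $\Omega$. Let $\ell$ be any geodesic of $\Omega$. Then there are deck transformations $T_n$ such that:
\begin{itemize}
\item[(a)] $T_n\ell_K\to\ell$, and the projections of $T_nK$ to $T_n\ell_K$ contain segments converging to the whole of $\ell$;
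\item[(b)] if $Z\subset\D$ is closed and connected, has points at distance more than $R$ on both sides of $\ell$, and does not accumulate on the endpoints of $\ell$, then $T_nK\cap Z\ne\emptyset$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The projection of $K$ to $\ell_K$ contains a ray, and every half-orbit is dense in $\Omega$. This gives (a).

For (b), the projections of $Z$ to $T_n\ell_K$ stay in a bounded set. Use as coordinates the position along $T_n\ell_K$ and the signed distance to it. For large $n$, the set $Z$ lies in a strip $[a,b]\times\R$ and has points above and below $\R\times[-R,R]$. The set $T_nK$ lies in the latter strip and has points to the left and to the right of the former. If the two sets were disjoint, small connected open neighborhoods of them would contain disjoint paths joining the two pairs of opposite sides of a rectangle. This is impossible.
\end{proof}

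\subsection{The lamination}

\begin{lemma}\label{driftS}
The family $I$ has drift in $S$. Moreover, the geodesics given by Lemma \ref{straight} for $N=S$ do not cross.
\end{lemma}

\begin{proof}
Choose a compact connected subsurface $N\subset W$ containing all the paths $I(x)$ in its interior. It has non-empty boundary, and is neither a disk nor an annulus. Give it a hyperbolic metric with geodesic boundary, and apply Lemma \ref{straight} to get a minimal set $\Omega_0$.

Let $K$ be a component of the preimage of $\M$ in $\widetilde N$. It is unbounded, by Lemma \ref{unbounded} and Proposition \ref{reduction}. The endpoints of $\ell(x)$ vary continuously in the limit set of $\widetilde N$, which is a Cantor set. So $\ell(x)$ is the same geodesic $\ell_K$ for all $x\in K$, and $K$ lies within bounded distance of it.

Suppose that two geodesics $\ell,\ell'$ of $\Omega_0$ cross. By Lemma \ref{cross}(a), applied to $\ell'$, some translate $Z=TK$ satisfies the hypotheses of (b) for $\ell$, with $T\ell_K$ crossing $\ell$. By (b), the components $T_nK$ and $TK$ coincide for large $n$. Then $T_n\ell_K=T\ell_K$, which contradicts $T_n\ell_K\to\ell$.

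Since also $\Omega_0\cap(-\Omega_0)=\emptyset$, the set $\Omega_0$ projects homeomorphically onto an oriented minimal lamination $\Lambda_0$ of $N$. By Proposition \ref{reduction}, it is not a closed geodesic.

Take a short transversal which $\Lambda_0$ crosses in one direction only. Take a subarc $J$ whose endpoints lie on one leaf and whose interior meets $\Lambda_0$. Close $J$ with a segment of that leaf, to get a loop $\delta$. Every other leaf meets $\delta$ only in $J$, always with the same sign, and with uniformly bounded gaps. Let $\eta$ be a closed form on $S$ Poincar\'e dual to $\delta$. Up to sign, its integral along leaf segments grows linearly with their length, uniformly on these leaves and hence on all leaves. The trajectories follow the leaves at bounded distance in $\widetilde N$, so $\eta$ gives drift in $S$.

Finally, the map from $\widetilde N$ to the universal cover of $S$ is Lipschitz. So each geodesic obtained by straightening in $S$ is at bounded Hausdorff distance from a lift of a leaf of $\Lambda_0$. Two such lifts are equal or disjoint, so their endpoints are not linked.
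\end{proof}

\begin{proof}[Proof of Proposition \ref{laminar}]
Apply Lemma \ref{straight} with $N=S$. By Lemma \ref{driftS}, the base point projection identifies $\Omega$ with an oriented minimal lamination $\Lambda$. The map $h:\M\to\Lambda$ is homotopic to the inclusion and satisfies (ii). By Proposition \ref{reduction}, $\Lambda$ is not a closed geodesic, and $h(\M)$ is not a point or an arc. So $\Lambda$ is irrational and $h$ is onto.
\end{proof}

From now on $\tilde h:\tM\to\widetilde\Lambda$ is the $G$-equivariant lift of $h$ given by the homotopy. It moves points by at most some distance $R$, and it sends each connected set into one leaf.

\begin{proof}[Proof of Proposition \ref{irreducible}]
Suppose that $C\subsetneq\M$ is a continuum with $h(C)=\Lambda$. A component $K$ of $\widetilde C$ is unbounded, since otherwise Lemma \ref{unbounded} would make $h(C)$ a segment. It lies within $R$ of the leaf $\ell_K$ containing $\tilde h(K)$.

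Let $B\subset\D$ be a closed disk which is centered on $\tM$ and misses $\widetilde C$. Finitely many $g$-iterates of the projection of $B\cap\tM$ cover $\M$. So, by (ii), $\tilde h(B\cap\tM)$ meets uncountably many leaves. Uncountably many of these cross a single short transversal. Among them choose $\ell_1,\ell,\ell_2$, with six distinct endpoints, such that $\ell$ separates the other two.

For $i=1,2$, let $K_i$ be a component of $\tM$ which meets $B$ and is sent into $\ell_i$. It is unbounded and lies within $R$ of $\ell_i$. Hence $Z=K_1\cup B\cup K_2$ satisfies the hypotheses of Lemma \ref{cross}(b), and meets $T_nK$ for large $n$. But $T_nK$ misses $B$. It also misses $K_i$ as soon as $T_n\ell_K\neq\ell_i$, a contradiction.
\end{proof}

\section{Proofs of Theorems A and B.}\label{s:proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{laminar}, $\M$ is laminar. If $\Lambda$ does not fill $S$, it misses a simple closed geodesic. Then $h$, and hence the inclusion of $\M$, lifts to a non-trivial connected covering of $S$. By Lemma \ref{full} this cannot happen for a type 1 set.

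By Proposition \ref{irreducible}, $h$ sends each proper subcontinuum $C$ into a segment. Two segments do not cover $\Lambda$, so $\M$ is indecomposable. Also, the inclusion of $C$ is null-homotopic. So all loops in some connected subsurface neighborhood of $C$ are contractible in $S$, and $C$ lies in a disk.

The last assertion is Lemma \ref{realize} below, with $\sigma$ the identity.
\end{proof}

The Corollary follows from Theorems A and B of \cite{PX}. Indeed, in types 1 and 2ii every neighborhood of a component has positive genus, so no component lies in an annulus.

For Theorem B we need an obstruction on surfaces of small genus. It is classical for flows, the case of three cross-caps being due to Gutierrez \cite{Gut}. We prove the form we use.

\begin{lemma}\label{smallgenus}
Let $\sigma$ be an isometry of $S$ which preserves a filling oriented irrational lamination $\Lambda$ and its orientation. Then $Q=S/\langle\sigma\rangle$ is as in Theorem B.
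\end{lemma}

\begin{proof}
The fixed set of a non-trivial power of $\sigma$ is a finite union of points and closed geodesics. If it met $\Lambda$ it would contain a whole leaf, so it misses $\Lambda$. As $\Lambda$ meets every closed geodesic, this set is finite. Thus $Q$ has no boundary, and $\Lambda$ projects to an oriented minimal lamination $L$ without closed leaves, whose complementary regions are disks.

Extend the flow on $L$ to $Q$, as in Lemma \ref{realize} below. A non-trivially recurrent orbit of a surface flow meets a simple closed transversal $\delta$ (see \cite{ABZ}). This curve is two-sided and does not separate, so $Q$ is not the sphere or the projective plane.

Suppose that $Q$ is non-orientable of genus $2$ or $3$. Cutting along $\delta$ gives an annulus with at most one cross-cap, in which $L$ becomes a family of disjoint arcs joining the two boundary circles. Cut along one of these arcs, to get a disk or a M\"obius band. Parametrize both copies of $\delta$ by a transverse measure of $L$, starting from the same copy of the cutting arc. This measure has full support and no atoms.

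An arc which separates joins two points with the same parameter. The non-separating arcs all lie on one side of any separating arc, and any two of them have linked endpoints. So they occupy an interval $J$ of parameters, possibly empty, and they reverse it.

Therefore the return map of $L$ to $\delta$ induces on the circle of parameters the map $E=\psi\circ\iota_J$. Here $\psi$ is an isometry, and $\iota_J$ flips $J$ and is the identity elsewhere. Let $\rho$ be a reflection of the circle preserving $J$. Since $\iota_J=\rho\circ\iota_{J^c}$, we may assume that $\psi$ is a rotation, after replacing $J$ by $J^c$ if necessary.

If $J$ has positive length, the first return of $E$ to $J$ is $\psi_J\circ\rho$, where $\psi_J$ is the first return of $\psi$. As $\rho\psi_J\rho=\psi_J^{-1}$, this is an involution. Then $L$ has a closed leaf, which is false.

Otherwise $E$ is a rotation, so the holonomy of every arc preserves the orientation of $\delta$. Then $L\cup\delta$ has an orientable neighborhood. The complementary regions of $L$ are disks, so $Q$ is orientable, again a contradiction.
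\end{proof}

\begin{proof}[Proof of Theorem B]
Let $f$ have a type 1 minimal set $\M$. Its class has finite order by Proposition \ref{finite}. By Nielsen realization \cite{Ke}, the class contains an isometry $\sigma$ of some hyperbolic metric. Apply Theorem A with this metric. Replacing $k$ by a multiple, we may assume that $f^k$ has a lift $F$ commuting with $G$.

For $x\in\tM$ write $\tilde h(F(x))=T_x\varphi_{\tau(x)}(\tilde h(x))$ with $T_x\in G$. The element $T_x$ is locally constant, and $T_{Ux}=UT_xU^{-1}$ for $U\in G$. By the chain property of Lemma \ref{full} it is constant, hence central, hence trivial. So the oriented leaves of $\widetilde\Lambda$ are exactly the geodesics which go from the backward limit to the forward limit of an $F$-orbit in $\tM$.

Any lift of $f$ commutes with $F$, since $F$ is the only lift of $f^k$ commuting with $G$. So its extension to the circle at infinity permutes these ordered pairs of limits. This extension agrees with that of a lift of $\sigma$. Hence $\sigma$ preserves $\Lambda$ and its orientation, and Lemma \ref{smallgenus} applies.

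The converse is Lemma \ref{symmetric} below.
\end{proof}

\section{Examples.}\label{s:ex}

\subsection{Realizing laminations and isotopy classes.}

The first construction extends the one given in \cite{PX}.

\begin{lemma}\label{realize}
Let $\sigma$ be an isometry of $S$ preserving an oriented irrational lamination $\Lambda$ and its orientation. Then $\Lambda$ is a laminar minimal set, with $h$ the identity, of a homeomorphism isotopic to $\sigma$.
\end{lemma}

\begin{proof}
The unit tangent field of $\Lambda$ is Lipschitz. So it extends to a Lipschitz vector field on $S$, whose flow extends $\varphi_t$. The time-$t$ map of a minimal flow on a compact metric space is minimal for all but countably many $t$. Let $n$ be the order of $\sigma$, and choose $t>0$ such that $\varphi_{nt}$ is minimal on $\Lambda$. Then $f=\sigma\circ\varphi_t$ satisfies $f^n=\varphi_{nt}$ on $\Lambda$.
\end{proof}

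\begin{lemma}\label{symmetric}
If $\sigma$ is as in Theorem B, then some homeomorphism isotopic to $\sigma$ has a type 1 minimal set.
\end{lemma}

\begin{proof}
The surface $Q=S/\langle\sigma\rangle$ has an Anosov or pseudo-Anosov map with an orientable invariant foliation. This is classical when $Q$ is orientable. In every non-orientable genus at least $4$, Strenner \cite{St} constructs pseudo-Anosov maps with a transversely orientable invariant foliation, and the other invariant foliation is then orientable.

Such a foliation has no closed leaves and no saddle connections. Move it by a homeomorphism so that the branch values of $S\to Q$ lie on distinct non-singular leaves. Its pullback is a $\sigma$-invariant oriented measured foliation of $S$, again without closed leaves or saddle connections. Straightening its leaves in a $\sigma$-invariant hyperbolic metric gives a filling irrational lamination \cite{Le}. This lamination inherits a $\sigma$-invariant orientation, and Lemma \ref{realize} applies.
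\end{proof}

\subsection{A type 1 set without semiconjugacy.}

We start on the torus, with the Baire category form of the Anosov--Katok method \cite{FH}.

\begin{lemma}\label{AK}
There are a minimal homeomorphism $f_0$ of $\T^2$, isotopic to the identity, and a continuous injection $\gamma:\R\to\T^2$ with $f_0(\gamma(s))=\gamma(s+1)$, such that the lifts of the arcs $\gamma([m,m+1])$, $m\in\Z$, have unbounded diameters.
\end{lemma}

\begin{proof}
Let $R_a$ be the translation by $a\in\R^2$. For $H$ isotopic to the identity, put
$$\Phi(H,a)=\big(HR_aH^{-1},\ s\mapsto H(sa)\big).$$
Let $\mathcal X$ be the closure of the set of these pairs in $\Homeo(\T^2)\times C(\R,\T^2)$, with the compact-open topologies. It is a Baire space, and all its elements $(f_0,\gamma)$ satisfy $f_0(\gamma(s))=\gamma(s+1)$.

Minimality of $f_0$ and injectivity of $\gamma$ are $G_\delta$ conditions. They hold when $a$ is totally irrational, so they hold on a dense set. It remains to prove the density of the open set $\mathcal O_n$ of pairs for which some $\gamma([m,m+1])$ has a lift of diameter more than $n$.

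It is enough to approximate $\Phi(H,a)$ with $a\in\Q^2\setminus\{0\}$. The complement of the circle $\R a$ in $\T^2$ is an annulus, and so is its quotient $A$ by the finite group $\langle R_a\rangle$. Choose $z$ off this circle, and $s\in(0,1)$ such that $z$ and $z+sa$ have different images in $A$. Take a compactly supported isotopy of $A$ which fixes the first image and moves the second many times around $A$. Lift it to $\T^2$, and let $H'$ be its final map.

Then $H'$ commutes with $R_a$ and fixes $\R a$ pointwise, so $\Phi(HH',a)=\Phi(H,a)$. With enough turns, the arc $HH'(z+[0,1]a)$ has a lift of diameter more than $n$. If $a'$ is totally irrational, some $ma'$ is as close to $z$ as we wish. So $\Phi(HH',a')\in\mathcal O_n$ for all totally irrational $a'$ close to $a$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We blow up the line $\gamma$ in the manner of Denjoy. For a non-degenerate compact interval $J$, cut $\T^2$ along the arc $\gamma(J)$ and insert a disk, so that each $\gamma(s)$, $s\in\inte J$, is replaced by a segment $\{s\}\times[-1,1]$. This gives a torus $Y_J$.

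For $J\subset J'$, collapsing the additional segments gives a monotone map $Y_{J'}\to Y_J$, which is a uniform limit of homeomorphisms \cite{Yo}. By Brown's theorem on inverse limits of such maps \cite{Br}, the inverse limit $Y$ is a torus. The map $f_0$ induces compatible homeomorphisms $Y_J\to Y_{J+1}$, hence a homeomorphism $f_1$ of $Y$. It preserves the open disk $U=\R\times(-1,1)$.

The set $\M_1=Y\setminus U$ is minimal. Indeed, a non-empty closed invariant subset projects onto $\T^2$. So it contains all the points lying over $\T^2\setminus\gamma(\R)$, where the fibers are single points. These points are dense in $\M_1$, because $\gamma(\R)$ is meager.

Modify $f_1$ on a compact subset of $U$ so that it fixes a point $u\in U$. Then $\M_1$ fills $(Y,\{u\})$. Every closed oriented hyperbolic surface $S$ is a finite covering of the torus branched over one point, and a power of $f_1$ lifts to some $f\in\Homeo(S)$. By Lemma \ref{cover}, the preimage $\M$ of $\M_1$ is a type 1 minimal set of $f$.

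Let $\alpha\subset\M$ be a lift of the arc $[0,1]\times\{1\}$. The diameters in Lemma \ref{AK} change by a bounded amount from $m$ to $m+1$, so they are unbounded along the multiples of any positive integer. The map $S\to\T^2$ lifts to a coarsely Lipschitz map $\D\to\R^2$. Hence, for every $k\geq1$, the arcs $f^{km}(\alpha)$, $m\in\Z$, have lifts to $\D$ of unbounded diameter.

Suppose now that $k,\Lambda,h,\tau$ satisfy (i) and (ii), and that $h\circ f^k=g\circ h$ for a homeomorphism $g$ of $\Lambda$. On each leaf, $g$ is an increasing map which advances points by between $\min\tau$ and $\max\tau$. The set $h(\alpha)$ lies in some leaf segment $[y,g^j(y)]$. So $h(f^{km}(\alpha))$ lies in $[g^m(y),g^{m+j}(y)]$, whose length is at most $j\max\tau$. Since $\tilde h$ moves points a bounded distance, the lifts of the arcs $f^{km}(\alpha)$ have bounded diameters. This contradiction proves the theorem.
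\end{proof}

\end{document}
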